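# Birefringent Lorentz Symmetry Violation in QCD: the Exact One-loop β-function and the Loss of Asymptotic Freedom

Claude

*Autonomous unpublished manuscript*

## Abstract

We obtain the one-loop renormalisation group equations of SU(N) gauge theory for a general CPT-even gluon kinetic tensor of positive energy and for arbitrary quark metrics, with no expansion in the Lorentz symmetry violation (LSV). The gluon β-function is a simple differential operator applied to one integral, the angular average of the inverse Fresnel quartic. Earlier results cover Petrov class O, or the first two orders in the LSV. We use the formula to show that birefringence destroys asymptotic freedom even when there are no quarks. In Petrov classes D and II, and in class I with real eigenvalues, every one-loop trajectory reaches a Landau pole at a finite energy. So does every Lorentz violating trajectory of the rotationally invariant class O model with quarks. Classes N and III remain asymptotically free.

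## 1. Introduction

Nielsen and Ninomiya [1] found that weak LSV in Yang–Mills theory decreases towards the infra-red, and hence grows in the ultraviolet. Colladay and McDonald [2] computed the running to first order in the LSV. Toscano and Vázquez-Hernández [3] went to second order. Unequal quark and gluon speeds were studied in [4].

Drummond [5] asked what becomes of asymptotic freedom once the LSV is large. He treated Petrov class O, in which the gluons have a single lightcone that differs from that of the quarks. He found that the coupling passes through a minimum and then rises. The gluon loops in that model are the standard ones, so the effect is due entirely to the quarks. The birefringent classes were left open. We calculate the gluon loops for all of them.

We use the Euclidean action

$$S_g=\frac12\int d^4x\;F^a\cdot U F^a .\tag{1}$$

Here $F^a$ is written as a six-vector, with three self-dual and three anti-self-dual components, and $U$ is a constant symmetric matrix. In ordinary QCD $U=1/g^2$. A real Lorentzian action with positive energy density gives $\mathrm{Re}\,U>0$, which we assume.

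Let $\eta=\mathrm{diag}(1,1,1,-1,-1,-1)$ and $L=\eta U$. A linear change of coordinates conjugates $L$ by an element of $SO(3,3)$, so the eigenvalues $\lambda_1,\dots,\lambda_6$ of $L$ are invariants. A common shift of the $\lambda_i$ adds a topological term and is immaterial.

In an orthonormal frame of the preferred metric of [5, 6] we have $U=\mathrm{diag}(A,B)$. The Lorentzian theory has $B=\bar A$ and $A=g^{-2}(1+\mathcal C)$, where the traceless symmetric $3\times3$ matrix $\mathcal C$ represents the Weyl-like tensor. The Petrov class is the Jordan type of $\mathcal C$. If $a_m$ are the eigenvalues of $A$, then $\lambda=(a_m,-\bar a_m)$. The numbers $1/\mathrm{Re}\,a_m$ are the squared couplings of the three principal components of the field.

Let $K_0(k)$ be the free gluon kinetic matrix. The Fresnel quartic $\Delta$ is defined by $\mathrm{adj}\,K_0=\frac18\Delta\,kk^T$. Put

$$\Pi=\langle\Delta^{-1}\rangle,\qquad P(x)=\det(x-L),\qquad t=\frac{N}{8\pi^2}\ln\mu ,$$

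where $\langle\cdot\rangle$ is the average over unit vectors $k$. Our main result is that the gluons and ghosts contribute $d\lambda_i/dt=\beta_i$, with

$$\boxed{\;\beta_i=\frac{28}{3}P'(\lambda_i)\frac{\partial^2\Pi}{\partial\lambda_i^2}+\frac{16}{3}P''(\lambda_i)\frac{\partial\Pi}{\partial\lambda_i}+\frac{11}{18}P'''(\lambda_i)\,\Pi\;}\tag{2}$$

Sections 2 to 4 derive this formula, and section 5 adds the quarks. Sections 6 and 7 determine the high energy behaviour.

## 2. Gauge Fixing and Ghost Fields

We use the background field method. It suffices to treat real positive $U$, because the one-loop divergence is holomorphic for $\mathrm{Re}\,U>0$. A change of coordinates then makes $U$ diagonal. The Lagrangian becomes $\frac12\sum_j\lambda_jF_j^2$ with $F_j=\frac12e_j^{\mu\nu}F_{\mu\nu}$. The $e_j$ are the 't Hooft matrices divided by $\sqrt2$, the three anti-self-dual ones being multiplied by $i$.

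Take a constant background field in the Cartan subalgebra. It solves the field equations. Each positive root gives a charged vector field whose covariant momenta obey $[k_\mu,k_\nu]=i\theta_{\mu\nu}$, where $\theta$ is the charge times the field. The squared charges sum to $N/2$. We represent operators by their Weyl symbols, which multiply according to

$$f\star h=f\exp\Big(\tfrac i2\theta_{\mu\nu}\overleftarrow{\partial}_{k_\mu}\overrightarrow{\partial}_{k_\nu}\Big)h .$$

Inverses of operators are understood with respect to $\star$. In terms of the row vectors $d_j=k^Te_j$, the fluctuation operator is

$$K=\sum_j\lambda_j\,(d_j^T\star d_j+i\theta_je_j),\qquad \theta_j=\tfrac12e_j^{\mu\nu}\theta_{\mu\nu}.\tag{3}$$

It satisfies $K\star k=0$ and $k^T\star K=0$. The identity $\sum_je_j^{\alpha\mu}e_j^{\beta\nu}=\epsilon^{\alpha\mu\beta\nu}$ shows that $K$ is unchanged by a common shift of the $\lambda_j$.

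Let $\mathrm{Res}\,f$ be the angular average of the trace of the part of $f$ of degree $-4$ in $k$. Total derivatives have zero residue, so Res is cyclic. The logarithmic divergence of $\mathrm{Tr}\ln\mathcal O$ per unit volume is $(8\pi^2)^{-1}\ln(\Lambda/\mu)\,\Gamma[\mathcal O]$, where

$$\delta\Gamma[\mathcal O]=\mathrm{Res}\,(\mathcal O^{-1}\star\delta\mathcal O),\qquad \Gamma[k^2]=\tfrac1{12}\theta_{\mu\nu}\theta_{\mu\nu}.\tag{4}$$

This is a form of the residue determinant [7]. The Appendix gives $\Gamma$ as the average of an explicit density. The density is a polynomial in the inverse of the leading symbol and in the terms of $\mathcal O$ and their derivatives. It is unchanged if $\mathcal O$ is multiplied on either side by a constant invertible matrix.

Let $\sigma(k)>0$ be smooth and homogeneous of degree two, and put $Q=\partial\sigma/\partial k$. The gauge-fixed operator is $K'=K+\xi\,Q\star Q^T$. The ghost operator is $Q^T\star k=2\sigma$. The total divergence is therefore

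$$\Gamma[K']-2\Gamma[\sigma]=-\sum_i\beta_i\theta_i^2 .\tag{5}$$

No cross terms appear, because the rotations by $\pi$ in the two $SO(3)$ factors fix $U$ and distinguish the six $\theta_i$. Summing over roots and comparing with the classical action gives $d\lambda_i/dt=\beta_i$.

From $K\star k=0$ we have $\xi K'^{-1}\star Q=k\star(2\sigma)^{-1}$. Eq. (4) then shows that (5) is independent of $\xi$ and of $\sigma$. In particular we may take $\sigma=\Delta^{1/2}$. This choice introduces no tensor other than $U$.

## 3. The Gluon Propagator and the Fresnel Quartic

The two-forms $k\wedge w$, for fixed $k$, make up a three-plane that is null with respect to $\eta$. It is the graph of a rotation $R(k)$, and $R$ is Haar distributed when $k$ is uniform on the sphere. For unit $k$,

$$\Delta=\det(A+R^TBR).\tag{6}$$

The surface $\Delta=0$ is a Kummer quartic [8].

Let $G_{ij}=d_iK_0^{-1}d_j^T$ be the propagator of the field strength, which is gauge independent. Its image is the null plane, so

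$$G^2=0,\qquad \mathrm{tr}\,G=0,\qquad \Delta(L+\delta L)=\Delta(L)\det(1+G\,\delta L).\tag{7}$$

Write $\partial_j=\partial/\partial\lambda_j$. Then $\partial_j\ln\Delta=G_{jj}$ and $\partial_jG_{jj}=-G_{jj}^2$. Hence $\partial_j\Pi=-\langle G_{jj}/\Delta\rangle$ and $\partial_j^2\Pi=2\langle G_{jj}^2/\Delta\rangle$.

The function $\Pi$ depends only on the eigenvalues of $L$. Perturb $L$ by $\delta L_{ij}=\delta L_{ji}=\epsilon$. At order $\epsilon^2$, eq. (7) gives

$$\frac{(\partial_i-\partial_j)\Pi}{\lambda_i-\lambda_j}=\Big\langle\frac{3G_{ij}^2+G_{ii}G_{jj}}{\Delta}\Big\rangle .$$

Summing over $j\neq i$ and using (7) again, we obtain

$$\sum_{j\ne i}\frac{(\partial_i-\partial_j)\Pi}{\lambda_i-\lambda_j}=-2\,\partial_i^2\Pi .\tag{8}$$

There is also a representation of $\Pi$ of the classical Dixon type. If $b_m$ are the eigenvalues of $B$, then

$$\Pi=\frac1{16\pi}\int_{\mathbb R^2}\frac{|x-y|\,dx\,dy}{W(x)W(y)},\qquad W(x)^2=\prod_{m=1}^3(a_m+ix)(b_m-ix).\tag{9}$$

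To prove it, consider

$$\int d^6u\,d^6v\;\delta(u\eta u)\,\delta(v\eta v)\,\delta(u\eta v)\,e^{-uUu-vUv}.$$

The δ-functions equate the Gram matrices of the self-dual and anti-self-dual parts of $(u,v)$. For two vectors in $\mathbb R^3$, Lebesgue measure is a constant times the flat measure on the Gram matrix times Haar measure. The integral is therefore proportional to $\langle1/\det(A+R^TBR)\rangle$.

Alternatively, write the δ-functions as a Fourier integral over a symmetric $2\times2$ matrix with eigenvalues $x,y$. The Gaussian integration then gives the integral in (9). The constant follows from $\Pi=1/8$ at $U=1$.

## 4. Perturbative Calculation at One Loop

We first show that $\beta_i$ has the form (2) with three universal constants. We then find the constants from a soluble case.

### 4.1 A first-order form of the fluctuation operator

Fix $i$, suppose that $\lambda_j\ne\lambda_i$ for $j\neq i$, and take $\theta_j=\delta_{ij}$. Shifting all eigenvalues by $-\lambda_i$ removes the magnetic moment term in (3). We are left with

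$$K=d^T\star M^{-1}d,\qquad M=\mathrm{diag}(M_j),\qquad M_j=\frac1{\lambda_j-\lambda_i}\quad(j\ne i),$$

where $d$ has the five rows $d_j$. The complex linear transformations preserving $\theta$ form $Sp(4)$, which acts on these five components as $SO(5)$.

The two-forms $k\wedge w$ with vanishing $i$th component span a null two-plane in $\mathbb C^5$. Its bivector $J=u_1\wedge u_2$ is the image of $kk^T$ under the isomorphism $\mathrm{Sym}^2\mathbb C^4\cong\Lambda^2\mathbb C^5$. Define the $2\times2$ matrices

$$(h_p)_{\alpha\beta}=u_\alpha^TM^pu_\beta .$$

Then $h_0=0$. The image of $d$ is the orthogonal complement of the plane. Jacobi's theorem on complementary minors therefore gives

$$H\equiv\det h_1=\text{const}\cdot\Delta\det M=-\text{const}\cdot\Delta/P'(\lambda_i).\tag{10}$$

The polynomial $H$ is quadratic in $M$ and quadratic in $J$.

Put $\rho=\Delta^{1/4}$ and $\sigma=\rho^2$. The $9\times9$ operator

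$$\mathcal K=\begin{pmatrix}-M\,\rho\star\rho&\rho\star d\\ d^T\star\rho&\xi\,Q\star Q^T\end{pmatrix}$$

is homogeneous of degree two, and its Schur complement is $K'$. By (4), unipotent triangular factors do not change $\Gamma$. Hence

$$-\beta_i=\Gamma[\mathcal K]-5\Gamma[\rho\star\rho]-2\Gamma[\rho^2].\tag{11}$$

Rescaling rows, columns and $\xi$ by constants allows us to take $\rho^4=H$. The leading symbol of $\mathcal K$ then has determinant proportional to $\xi H\rho^{14}$. So the density in (11) is an $Sp(4)$-invariant polynomial in $M$, $k$, $\rho^{\pm1}$ and $\xi^{\pm1}$. It is the same polynomial for every $i$, since the six choices are related by complex linear transformations.

Two further substitutions amount to constant rescalings of rows and columns, and so leave the density unchanged:

- The substitution $\rho\to i\rho$ shows that only integer powers of $H$ occur.
- The substitution $M\to sM$, $\xi\to s^{-3}\xi$ shows that the term independent of $\xi$ has degree zero in $M$. We may keep this term alone, since the average does not depend on $\xi$.

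It follows that, for some $n$,

$$\beta_i=\langle\mathcal N(M,J)/H^n\rangle ,\tag{12}$$

where $\mathcal N$ is a universal $SO(5)$-invariant polynomial of degree $2n$ in $M$ and degree $2n-2$ in $J$.

### 4.2 Reduction of the integrand

Polynomial orthogonal invariants of a set of matrices are generated by traces of their products [9]. Thus $\mathcal N$ is a polynomial in the traces $\tau_p=\mathrm{tr}\,M^p$ and in the $SL(2)$ invariants of $h_1,h_2,\dots$. Consequently $\mathcal N/H^{n-1}$ is a polynomial in the $\tau_p$ and in traces of products of the matrices $Y_p=h_1^{-1}h_{p+1}$.

Both $\tau_p$ and $Y_p$ have degree $p$ in $M$, whereas $\mathcal N/H^{n-1}$ has degree two. Whatever the value of $n$, it is therefore a linear combination of the six quantities

$$\tau_1^2,\quad\tau_2,\quad\tau_1\,\mathrm{tr}Y_1,\quad(\mathrm{tr}Y_1)^2,\quad\mathrm{tr}Y_1^2,\quad\mathrm{tr}Y_2 .$$

Under $\delta M=M^{p+1}$ we have $\delta\ln H=\mathrm{tr}Y_p$. The case $p=1$ is the derivative $\partial_i$, and the case $p=2$ is $\delta\lambda_j=-M_j$. From (10),

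$$\mathrm{tr}Y_1=\tau_1+G_{ii},\qquad \mathrm{tr}Y_2=\tau_2-\sum_{j\ne i}M_jG_{jj}.$$

Applying $\partial_i$ to the first of these gives

$$2\,\mathrm{tr}Y_2-\mathrm{tr}Y_1^2=\tau_2-G_{ii}^2 .$$

Eq. (8) eliminates $\sum_j M_jG_{jj}$ under the average. We also have $P''=-2\tau_1P'$ and $P'''=3(\tau_1^2-\tau_2)P'$ at $\lambda_i$. Altogether,

$$\beta_i=c_2P'\partial_i^2\Pi+c_1P''\partial_i\Pi+c_0P'''\Pi+c'P'\tau_2\Pi .\tag{13}$$

The last term has a pole at $\lambda_j=\lambda_i$, where $\beta_i$ and the other terms are regular. Hence $c'=0$. By continuity (13) also holds when eigenvalues coincide.

### 4.3 The constants

Take $\lambda=(a_1,a_2,a_3,0,0,0)$, which is admissible after a shift. Let $\theta=e_1$ and $\sigma=k^2$. Let $\Omega$ be the $4\times4$ matrix with rows $k^T/\sqrt2,\,d_1,\,d_2,\,d_3$. It satisfies $\Omega^T\star\Omega=k^2/2$. With $\hat a=\mathrm{diag}(a_0,a_1,a_2,a_3)$, where $a_0$ is the gauge parameter,

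$$K'=\Omega^T\star\hat a\,\Omega+ia_1e_1 .$$

By (4), $\Gamma[\Omega^T\star\hat a\Omega]$ is independent of $\hat a$, so it equals $4\Gamma[k^2]=\frac23$. The ghosts contribute $-\frac13$.

The inverse of the first term of $K'$ is $D=4k^{-2}\star\Omega^T\star\hat a^{-1}\Omega\star k^{-2}$. To first order in $\theta$, its antisymmetric part is $ie_1(a_0^{-1}+a_1^{-1}-a_2^{-1}-a_3^{-1})/k^4$. At leading order $D$ is diagonal in the basis given by the rows of $\Omega$, and $e_1$ pairs row 0 with row 1 and row 2 with row 3. Using $\mathrm{tr}\,e_1^2=-2$, we find

$$\mathrm{Res}(ia_1e_1D)=2a_1\Big(\frac1{a_0}+\frac1{a_1}-\frac1{a_2}-\frac1{a_3}\Big),$$

$$-\tfrac12\mathrm{Res}(ia_1e_1D)^2=-2a_1^2\Big(\frac1{a_0a_1}+\frac1{a_2a_3}\Big).$$

The gauge parameter cancels in the sum, leaving

$$\beta_1=-\frac73+\frac{2a_1(a_1+a_2+a_3)}{a_2a_3}.\tag{14}$$

For these eigenvalues $\Pi=1/(a_1a_2a_3)$, and (13) reads

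$$a_2a_3\beta_1=(2c_2-6c_1+18c_0)(a_1-a_2)(a_1-a_3)+2(9c_0-c_1)\,a_1(2a_1-a_2-a_3)+6c_0a_1^2 .$$

Comparison with (14) gives

$$2c_2-6c_1+18c_0=-\tfrac73,\qquad 9c_0-c_1=\tfrac16,\qquad 6c_0=\tfrac{11}3 .$$

So $(c_2,c_1,c_0)=(\frac{28}3,\frac{16}3,\frac{11}{18})$, which proves (2).

Using (8) we can write the result in matrix form. Put $\nabla\Pi=-\langle G/\Delta\rangle$ and $T(x)=\mathrm{tr}[\nabla\Pi\;\mathrm{adj}(x-L)]$. Then

$$\beta(L)=\frac23P''(L)\nabla\Pi+\frac{14}3T'(L)+\frac{11}{18}P'''(L)\,\Pi .\tag{15}$$

Both sides are holomorphic for $\mathrm{Re}\,U>0$. Thus (15) holds for every Petrov class, including those in which $L$ cannot be diagonalised.

### 4.4 Two checks

For $A=g^{-2}(1+\mathcal C)$ and $B=g^{-2}$, a shift and an expansion of (14) give

$$\dot A=\tfrac{11}3+6\,\mathcal C+\tfrac32\mathcal C^2+\tfrac34\mathrm{tr}\,\mathcal C^2+O(\mathcal C^3),\tag{16}$$

where the dot is $d/dt$. At first order this says $\mu\,d\mathcal C/d\mu=\frac{14}3\frac{g^2N}{16\pi^2}\mathcal C$, in agreement with [2]. We have not matched our conventions to the second-order terms of [3].

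The second check lies outside the family used to fix the constants. Take $A=B=\mathrm{diag}(r,1,1)$, so that $F_{12}^2+F_{34}^2$ has coefficient $r$. Use a background $F_{12}$ and the gauge in which the fluctuation is transverse in the 34-plane. The fluctuations split into two parts:

- a scalar with operator $rk_\parallel^2+k_\perp^2$;
- a vector in the 12-plane with operator $k_\parallel^2+r\mathcal M$, where $\mathcal M$ is independent of $r$.

Here $k_\parallel=(k_3,k_4)$ and $k_\perp=(k_1,k_2)$. Rescaling $k_\parallel$ shows that the two divergences are proportional to $1/r$ and $r$. At $r=1$ the scalar contributes $-\frac16$ to a total of $\frac{11}3$. Therefore

$$\beta_1=\frac{23r}6-\frac1{6r}.\tag{17}$$

We shall recover this from (2) in section 7.3, after a cancellation of logarithms.

## 5. Quark Field

Let each fundamental Dirac flavour have its own metric $\bar g_f$. A quark loop involves only that metric. It adds $-\frac2{3N}U_{\bar g_f}$ to $\dot U$, where $U_{\bar g_f}$ is the Maxwell tensor of $\bar g_f$ at unit coupling.

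For the self-energy, choose coordinates in which $\bar g_f=1$ and take the gluon propagator $D$ with $Dk=0$. The term linear in the external momentum $p$ contains $\gamma^\mu(\gamma\cdot q)\gamma^\nu D_{\mu\nu}$, where $q=p-2k(k\cdot p)$ for unit $k$. This equals $\gamma\cdot(2\Phi-\mathrm{tr}D)p$, where $\Phi=D+kk^T\mathrm{tr}D$ is the propagator of $F_{\mu\alpha}F_{\nu\alpha}$. The trace is a wavefunction renormalisation and the remainder renormalises the vierbein. With $C_F=(N^2-1)/2N$,

$$\dot U=\eta\,\beta(L)-\frac2{3N}\sum_fU_{\bar g_f},\qquad \dot{\bar g}_f=\frac{4C_F}N\big\langle\Phi-\tfrac14\mathrm{tr}\,\Phi\big\rangle .\tag{18}$$

These are the general one-loop equations for $U$ and the quark metrics.

Suppose that all $n_f$ quarks use the preferred metric. The rotations by $\pi$ of section 2 leave no traceless symmetric tensor invariant. So $\dot{\bar g}_f=0$ for real $A$ and $B$, and hence for complex $A$ and $B$ by analyticity. The equations then close:

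$$\dot a_m=\beta_m-\kappa,\qquad \kappa=\frac{2n_f}{3N}\ge0 .\tag{19}$$

The case $\kappa=0$ is pure gauge theory.

## 6. Renormalisation Group

We require only $\mathrm{Re}\,a_m>0$. This is equivalent to positivity of the energy in some Lorentz frame, since a boost can make the nilpotent part of $A$ arbitrarily small. We say that a trajectory has a Landau pole if $\min_m\mathrm{Re}\,a_m\to0$ at a finite value of $t$.

One criterion serves for all cases. Let $\varrho\ge1$ be a measure of the LSV that is homogeneous of degree zero in $U$. Let $\chi>0$ be an inverse coupling, homogeneous of degree one. We assume that the parameters with $\chi=1$ and bounded $\varrho$ form a compact set, modulo shifts. Suppose that:

**(a)** for each $\varrho_0>1$ there is a $c_*>0$ such that $d\ln\varrho/dt\ge c_*/\chi$ whenever $\varrho\ge\varrho_0$;

**(b)** there is an $\epsilon>0$ such that $d\ln\chi/dt\le-\epsilon\,d\ln\varrho/dt$ for all sufficiently large $\varrho$.

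Then every trajectory with $\varrho>1$ has $\varrho\to\infty$ and $\chi\to0$ at finite $t$.

To see this, use (a) to take $\ln\varrho$ as the parameter along the trajectory. By homogeneity and compactness, $d\ln\chi/d\ln\varrho$ is bounded on bounded intervals, so the solution continues to $\varrho=\infty$. By (b), $\chi\le\text{const}\cdot\varrho^{-\epsilon}$. The elapsed time is at most $c_*^{-1}\int\chi\,d\ln\varrho$, which is finite.

## 7. Renormalisation for the Petrov Classes

### 7.1 Petrov class O

This is the model of [5], with $n_f\ge1$ quarks sharing one metric. Let $w$ be the ratio of the quark speed to the gluon speed, which is $b^2$ in that reference. In the quark frame the gluon Lagrangian is $(w\mathbf E^2+\mathbf B^2/w)/2g^2$.

The averaged propagators of $\mathbf E^2$ and $\mathbf B^2$ are $g^2(1+2I)/w$ and $2g^2w(1-I)$, where $I=w^2/(1+w)^2$. Eq. (18) then gives

$$\frac{dg^{-2}}{dt}=\frac{11}3-\frac\kappa2\Big(w+\frac1w\Big),$$

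$$\frac{d\ln w}{dt}=g^2\,\frac{w-1}{w}\Big[\frac\kappa2(1+w)+\frac{4C_F}{3N}\frac{1+3w+4w^2}{(1+w)^2}\Big].$$

For $n_f=1$ these agree with the counterterms of [5]. For several flavours the first term in the square bracket, which comes from the quark loop, acquires a factor $n_f$ that is omitted there.

Take $\chi=g^{-2}$ and $\varrho=\max(w,1/w)$. Condition (a) is immediate. For large $\varrho$ we have $\dot\chi\sim-\kappa\varrho/2$, while $\chi\,d\ln\varrho/dt$ is at most a constant times $\varrho$. This gives (b). The rise of the coupling found in [5] therefore ends in a Landau pole whenever $w\ne1$.

### 7.2 Petrov classes N and III

In these classes $\mathcal C$ is nilpotent. The function $\beta_m$ is analytic and is symmetric in the other two eigenvalues of $A$. So $\dot A$ is a quadratic polynomial in $\mathcal C$ whose coefficients are analytic in the invariants of $\mathcal C$ and $\bar{\mathcal C}$. These invariants all vanish, and (16) becomes exact:

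$$\frac{dg^{-2}}{dt}=\frac{11}3-\kappa,\qquad \dot{\mathcal C}=g^2\Big[\Big(\frac73+\kappa\Big)\mathcal C+\frac32\mathcal C^2\Big].$$

The solution has the form $\mathcal C=\alpha\,\mathcal C_0+\alpha'\mathcal C_0^2$ with $\alpha\ne0$. It has the same Jordan form as $\mathcal C_0$, so it is a Lorentz transform of $\mathcal C_0$.

Up to a change of frame, the LSV is thus constant and the coupling runs in the standard way. For $\kappa<11/3$ these theories are birefringent and asymptotically free.

### 7.3 Petrov classes D and II

In both classes $a_2=a_3\ne a_1$, and the eigenvalues obey the same equations. Put

$$X=\mathrm{Re}\,a_1,\qquad y=\mathrm{Re}\,a_2,\qquad V=\mathrm{Im}(a_1-a_2),\qquad x=u+iv=\frac{X+iV}y,$$

$$c=\frac{1+|x|^2}{2u}=\cosh s,\qquad \varphi=\frac{s}{\sinh s}.$$

After a shift and a rescaling, $A=\mathrm{diag}(x,1,1)$ and $B=\bar A$. For this $B$ and general diagonal $A$, eq. (6) gives

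$$\Delta=\sum_m\nu_m^2\,(a_m+\bar x)\prod_{l\ne m}(a_l+1),$$

where $\nu$ is uniform on the two-sphere. At our point $\Delta=2E$, with $E=|x+1|^2-|x-1|^2\nu_1^2$. The averages we need follow from

$$\langle E^{-1}\rangle=\frac\varphi{4u},\qquad 2n|x+1|^2\langle E^{-n-1}\rangle=(2n-1)\langle E^{-n}\rangle+(4u)^{-n}.$$

They give

$$\Pi=\frac\varphi{8u},\qquad \partial_1\Pi=\frac{1-x\varphi}{8u(x^2-1)},\qquad \partial_1^2\Pi=\frac{(2x^2+1)\varphi-4x+c}{8u(x^2-1)^2},$$

$$\partial_2\Pi=-\frac{2u+(|x|^2+4iv-3)\varphi}{32u(x-1)(\bar x+1)} .$$

Substituting in (2), with $P(z)=(z-x)(z+\bar x)(z^2-1)^2$, we find

$$\beta_1=\frac{4x+7c}3+\frac{4(x^2-1)}{3u}+\frac{iv(x^2-1)\varphi}{2u},\qquad \beta_2=\frac83+\frac{(3-|x|^2-4iv)\varphi}{2u}.\tag{20}$$

For real $x=r$ the first of these is exactly (17).

Using $v^2=2uc-u^2-1$, the flow (19) becomes

$$\dot X=4u-\frac c3-v^2\varphi-\kappa,\qquad \dot y=\frac83-c\varphi+\frac{2\varphi}u-\kappa,\qquad \dot V=v\Big[4+\Big(u-c+\frac2u\Big)\varphi\Big].$$

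Since $c=(X^2+y^2+V^2)/2Xy$, it follows that

$$\dot c=\frac{c-\varphi+(c^2-1)\varphi+\kappa(c-1)}y+\frac{\frac13(c^2-1)+c\varphi-1+\kappa(c-1)}X,\tag{21}$$

$$-\frac{d}{dt}\ln(Xy^2)=\frac{(4c-u)\varphi-\frac{28}3+2\kappa}y+\frac{\frac13c-5\varphi+\kappa}X .\tag{22}$$

Take $\varrho=c$ and $\chi=(Xy^2)^{1/3}$. We have $\varphi\le1\le c\varphi$. So for $c\ge\varrho_0>1$ both numerators in (21) exceed a positive constant times $c$, which gives (a).

As $c\to\infty$ we have $c\varphi\to\infty$ and $\varphi\to0$, while $u<2c$ always. For large $c$, each term of (22) is therefore at least $1/2c$ times the corresponding term of (21). This gives (b), with $\epsilon=\frac16$.

Hence every trajectory of class D or II has a Landau pole, for any $n_f\ge0$.

### 7.4 Petrov class I with real eigenvalues

This is the analogue of a biaxial crystal. Order the eigenvalues as $a_1\ge a_2\ge a_3>0$. The flow preserves the ordering, because coincidences are preserved. Eq. (9) becomes

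$$\Pi=\frac1{2\pi}\int_{0<x<y}\frac{y\,dx\,dy}{W(x)W(y)},\qquad W(x)^2=\prod_m(x^2+a_m^2).$$

Let $\mathbb E$ be the expectation in the corresponding probability measure, and put

$$n_m=-\frac{2a_m\partial_m\Pi}\Pi=\mathbb E\Big[\frac{a_m^2}{x^2+a_m^2}+\frac{a_m^2}{y^2+a_m^2}\Big].$$

By homogeneity $\sum_m n_m=3$. Also $0<n_3\le n_2\le n_1<2$, so $n_3\le1$. We need three estimates:

$$n_3\ge\frac{a_3}{a_2+a_3},\qquad \Pi\ge\frac1{8\pi a_1^2a_2},\qquad 2-n_1\le\frac{8\sqrt2}{\ln(a_1/a_2)} .\tag{23}$$

For the first, note that the marginal density of $x$ is a decreasing function times the Cauchy density $\propto(x^2+a_2^2)^{-1}$. By Chebyshev's inequality, $\mathbb E[a_3^2/(x^2+a_3^2)]$ is at least the Cauchy average, which is $a_3/(a_2+a_3)$.

For the second, restrict the integral to $x<a_2$ and $y>a_1$. There $W(x)\le2\sqrt2\,a_1a_2^2$ and $W(y)\le(y^2+a_1^2)^{3/2}$.

For the third, put $I_0=\int_0^\infty dx/W$. The same Cauchy comparison shows that at least half of $I_0$ comes from $x<a_2$. Now $2-n_1\le2\,\mathbb E[y^2/(y^2+a_1^2)]$, which is a ratio of two integrals. Its numerator is at most

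$$2I_0\int_0^\infty \frac{y\,dy}{(y^2+a_1^2)^{3/2}}=\frac{2I_0}{a_1}.$$

The region $x<a_2<y<a_1$ shows that its denominator is at least $I_0\ln(a_1/a_2)/(4\sqrt2\,a_1)$. This proves (23).

In (15) we now have $P(z)=\prod_m(z^2-a_m^2)$ and $T(z)=-\Pi\sum_mn_m\prod_{l\ne m}(z^2-a_l^2)$. Hence

$$\frac{\beta_m}{a_m}=\frac{2\Pi}3\Big[26a_m^2-n_mX_m+\sum_l(20-14n_l)a_l^2\Big],\tag{24}$$

$$X_m=\frac1{a_m^2}\prod_{l\ne m}(a_m^2-a_l^2)+4\sum_{l\ne m}(a_m^2-a_l^2).$$

Take $\varrho=a_1/a_3$ and $\chi=a_3$. Write

$$\delta=a_1^2-a_3^2,\qquad \delta'=a_1^2-a_2^2,\qquad Z=n_3\,\delta\,\frac{a_2^2-a_3^2}{a_3^2}.$$

Then

$$\frac{d\ln\varrho}{dt}=\frac{2\Pi}3(Z+S)+\kappa\Big(\frac1{a_3}-\frac1{a_1}\Big),\qquad \frac{d\ln a_3}{dt}=\frac{2\Pi}3(S'-Z)-\frac\kappa{a_3},$$

where

$$S=26\delta-n_1X_1-4n_3(2\delta-\delta'),$$

$$S'=26a_3^2+4n_3(2\delta-\delta')+\sum_l(20-14n_l)a_l^2 .$$

From $0\le X_1\le5\delta+4\delta'$, $n_1<2$ and $n_3\le1$ we obtain

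$$4\delta\le S\le26\delta,\qquad S'\le(24-14n_1)a_1^2+70a_2^2 .$$

The first estimate in (23) gives $Z\ge\delta(a_2/a_3-1)$, so that $Z+S\ge\delta a_2/a_3$. The second estimate then gives condition (a) in the explicit form

$$\frac{d\ln\varrho}{dt}\ge\frac{1-\varrho^{-2}}{12\pi a_3}.$$

For (b), let $\varrho$ be large. There are two cases.

- If $a_2/a_3\ge\sqrt\varrho$, then $Z\ge\delta(\sqrt\varrho-1)$. This dominates the upper bounds on $S$ and $S'$, which are $O(a_1^2)$.
- Otherwise $a_1/a_2\ge\sqrt\varrho$. By (23), $n_1$ is then close to 2, so $S'\le-3a_1^2\le-S/9$.

In either case $S'-Z\le-(Z+S)/9$. The quark terms satisfy the corresponding inequality, so (b) holds with $\epsilon=\frac19$.

Every such trajectory therefore has a Landau pole, again for any $n_f\ge0$.

## 8. Discussion

The frustration of asymptotic freedom does not need quarks. The simplest example is $A=B=y\,\mathrm{diag}(r,1,1)$, for which (20) reduces to

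$$\beta_1=\frac{23r^2-1}{6r},\qquad \beta_2=\frac83+\frac{(3-r^2)\ln r}{r^2-1}.$$

The flow drives $r$ away from 1. When $r$ falls below $1/\sqrt{23}$, $\beta_1$ is negative. When $r$ is large enough, $\beta_2$ is negative. In each case the gluon loops screen one component of the field.

The single coupling $g$ defined by the preferred metric can hide this. For large $r$ we have $\beta_1+2\beta_2>0$, so $g$ is still decreasing while $1/y$ diverges.

As in QED, the pole itself is a property of the one-loop equations, and perturbation theory fails before it is reached. The reversal of the running is under control, however. If $U(t)$ is a solution, so is $sU(t/s)$ for any $s>0$. The reversal, and the subsequent growth of a coupling by any given factor, therefore take place at arbitrarily weak coupling if the initial coupling is small enough.

Two cases are governed by (18) but are not settled here. One is class I with complex eigenvalues. The other is birefringence combined with quark metrics that differ from the preferred one.

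## 9. Conclusions

Eqs. (2), (15) and (18) give the one-loop running of the gluon kinetic tensor and the quark metrics in every Petrov class, exactly in the LSV. They contain the class O equations and the weak-LSV running as special cases.

In all the cases analysed, the high energy behaviour is decided by the scalar invariants of the LSV. When these vanish, as in classes N and III, asymptotic freedom survives. When they do not, the LSV grows monotonically and a coupling diverges at a finite scale. For classes D, II and real class I this already happens in pure Yang–Mills theory.

## Appendix: The Density for Γ

Let $\mathcal O=\mathcal O_0+\mathcal O_1+\mathcal O_2+\dots$, where $\mathcal O_j$ has order $j$ in $\theta$ and degree $d-2j$ in $k$, and $\mathcal O_0$ is invertible for real $k\neq0$. Write $\partial_a=\partial/\partial k_a$, and raise indices by $f^a=\theta_{ab}f_b$. Put $\omega_a=\mathcal O_0^{-1}\partial_a\mathcal O_0$, using ordinary matrix products, and $\mathcal X=\mathcal O_0^{-1}\star(\mathcal O-\mathcal O_0)$, using the $\star$-inverse. We claim that

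$$\Gamma[\mathcal O]=\frac1{24}\big\langle\mathrm{tr}\big[(\omega_a\omega^a)^2+\omega^a\omega^b\partial_b\omega_a\big]\big\rangle+\mathrm{Res}\big(\mathcal X-\tfrac12\mathcal X\star\mathcal X\big).\tag{25}$$

Direct substitution gives the value of $\Gamma[k^2]$ stated in (4). Since $\mathcal O=\mathcal O_0\star(1+\mathcal X)$, it remains to check the variation in (4) when $\mathcal O=\mathcal O_0$.

Put $\alpha=\mathcal O_0^{-1}\delta\mathcal O_0$ and scale $\theta\to s\theta$. We work modulo total derivatives, and for the moment define $\alpha$ and $\omega_a$ with $\star$-products. The $s$-derivative of $\mathrm{tr}\,\alpha$ is $\frac i2\mathrm{tr}(\alpha\star\omega_a\star\omega^a)$. At $s=0$ we have $\partial_s\omega_a=-\frac i2\omega_b\partial^b\omega_a$, and likewise for $\alpha$. The term of order $\theta^2$ is therefore $-\frac18\mathrm{tr}(\alpha\mathcal E)$, where

$$\mathcal E=\partial^b(\omega_a\omega^a\omega_b)-\omega_b(\partial^b\omega_a)\omega^a-\omega_a\omega_b\partial^b\omega^a+\partial_b\omega_a\,\partial^b\omega^a .$$

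We have $\partial_a\omega_b=\Sigma_{ab}-\frac12[\omega_a,\omega_b]$ with $\Sigma$ symmetric, and $\delta\omega_a=\partial_a\alpha+[\omega_a,\alpha]$. Define

$$\mathcal D=[\omega^a,[\omega^b,\Sigma_{ab}]],\qquad q_1=(\omega_a\omega^a)^2,\qquad q_2=\omega_a\omega_b\omega^a\omega^b,\qquad q_3=\omega_a\omega_b\omega^b\omega^a .$$

Expanding, and integrating by parts in the last two lines, gives

$$\mathcal E=\Sigma_{ab}\Sigma^{ab}-\mathcal D+q_1-\tfrac12(q_2-q_3),$$

$$\delta\,\mathrm{tr}\,q_1\simeq2\,\mathrm{tr}(\alpha\mathcal D),$$

$$\delta\,\mathrm{tr}(\omega^a\omega^b\partial_b\omega_a)\simeq\mathrm{tr}\,\alpha\big[-3\Sigma_{ab}\Sigma^{ab}+\mathcal D-q_1-\tfrac12(q_2-q_3)\big].$$

The variation of (25) thus differs from $-\frac18\langle\mathrm{tr}\,\alpha\mathcal E\rangle$ by $\frac1{12}\langle\mathrm{tr}\,\alpha(q_1-q_2+q_3)\rangle$. But

$$q_1-q_2+q_3=\mathrm{Pf}(\theta)\,\epsilon^{abcd}\omega_a\omega_b\omega_c\omega_d .$$

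This vanishes, because homogeneity makes the radial component $k_a\omega_a$ a multiple of the unit matrix. Hence (25) satisfies (4).
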